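\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cInd}{\mathrm{cInd}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\In}{\mathrm{In}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\mathrm{tr}}
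\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hl}{\overleftarrow{h}}
\newcommand{\hr}{\overrightarrow{h}}

\begin{document}

\title[Hecke eigensheaves for $\GL_n$]{Hecke eigensheaves for $\GL_n$ via modifications of length one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ansch\"utz and Le Bras which attaches to an irreducible $\ell$-adic Weil representation of degree $n$ a Hecke eigensheaf on $\Bun_n$ with the stalks predicted by Fargues. The original proof imports a vanishing theorem proved with Shimura varieties, and the character formula of Hansen--Kaletha--Weinstein. We replace both by direct local arguments about modifications of length one, valid over any non-archimedean local field. The same geometry also gives a short local proof that supercuspidal modular representations of $\GL_2$ have irreducible Fargues--Scholze parameters.
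\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be a non-archimedean local field with Weil group $W_E$, and let $\ell$ be a prime different from its residue characteristic. Fargues conjectured in \cite{Far} that the local Langlands correspondences for all inner forms of $\GL_n$ can be read off from Hecke eigensheaves on the stack $\Bun_n$ of rank $n$ bundles on the Fargues--Fontaine curve. Building on the work of Fargues--Scholze \cite{FS}, Ansch\"utz and Le Bras \cite{ALB} proved two theorems in this direction. This paper gives simpler proofs of both.

For $d\in\Z$ let $\cE_d$ be the semistable bundle of rank $n$ and degree $d$. Its automorphism group $G_d$ is an inner form of $G_0=\GL_n(E)$, and the semistable locus is the disjoint union of the open substacks
\[
 j_d\colon[\ast/G_d]\hookrightarrow\Bun_n .
\]
Our principal concern is \cite[Theorem 1.2]{ALB}.

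\begin{theorem}[{cf.\ Section \ref{sec:eigen}}]\label{thm:eigen}
Let $\bL$ be an irreducible continuous $\Qlbar$-representation of $W_E$ of degree $n$. There is a non-zero Hecke eigensheaf $\Aut_\bL\in D_\lis(\Bun_n,\Qlbar)$ with eigenvalue $\bL$ such that
\[
 \Aut_\bL\cong\bigoplus_{d\in\Z}j_{d,!}\LL_d(\bL).
\]
Here $\LL_0(\bL)$ is the local Langlands correspondent of $\bL$, and $\LL_d(\bL)$ is its Jacquet--Langlands transfer to $G_d$, placed in degree $0$.
\end{theorem}

The spectral action quickly produces an eigensheaf whose stalk at $\cE_d$ has the form $\sigma_d[m_d]$, with $\sigma_d$ irreducible and supercuspidal. The difficulty is to show that $m_d=0$ and that $\sigma_d=\LL_d(\bL)$. In \cite{ALB} the first point is taken from a theorem of Hansen \cite[Theorem 1.1]{Han}, which depends on the $p$-adic uniformization of global Shimura varieties. Later work, such as \cite{Zou}, still relies on \cite{Han} here. The second point is taken from the character formula of Hansen--Kaletha--Weinstein \cite[Theorem 6.5.2]{HKW}, which depends on a computation of local terms on affine Grassmannians. We use neither result. Instead we study the functor
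\[
 t_d=j_{d+1}^\ast\circ T\circ j_{d,!},
\]
where $T$ is the Hecke operator of the standard representation.

\emph{The shifts.} The maps $\cE_d\to\cE_{d+1}$ form a perfectoid polydisc, and $t_d$ is computed by the cohomology of a fibre of the determinant on it. This was noticed in \cite[Remark 7.10]{ALB}, where Artin vanishing for such a hypersurface was left open. We apply ordinary Artin vanishing to the open set $\{\det\neq0\}$ instead. It has one dimension too many, but its base is a punctured disc, whose $H^1_c$ recovers the lost degree. This gives $m_{d+1}\leq m_d$. Since $m_d$ is periodic in $d$, it is constant.

\emph{The characters.} The Hecke correspondence is a $\mathbb{P}^{n-1}$-bundle over $\Bun_n$ in two ways, and an elliptic element has the same $n$ fixed points for both. So the Lefschetz formulas for the two projections have the same sum of local terms. For one projection this sum is the character of $t_d(\sigma)$, up to sign. For the other it is $n$ times the character of $\sigma$, by the projection formula. No local term has to be computed.

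The lemma about the punctured disc also yields \cite[Theorem 1.1]{ALB}.

\begin{theorem}[{cf.\ Section \ref{sec:gl2}}]\label{thm:gl2}
Let $\Lambda$ be an algebraically closed field of characteristic $\ell$. Every irreducible supercuspidal $\Lambda$-representation $\pi$ of $\GL_2(E)$ has irreducible Fargues--Scholze parameter $\varphi_\pi$.
\end{theorem}

As in \cite{ALB}, the proof of Theorem \ref{thm:gl2} is independent of the local Langlands correspondence, whereas that of Theorem \ref{thm:eigen} uses that the Fargues--Scholze parameters for the split group $\GL_n(E)$ are the classical ones. The constant term functors, the formalism of averaging functors and the Whittaker sheaf of \cite{ALB} are not needed. Our inputs are the general theory of \cite{FS}, classical representation theory, Artin vanishing for affinoids, and the functoriality of characteristic classes. The last is the formal part of the Lefschetz--Verdier formula, due in this form to Lu--Zheng \cite{LZ} and carried over to $v$-stacks in \cite[\S4]{HKW}. The field $E$ may have any characteristic, while the two theorems we avoid concern $p$-adic fields.

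Several ideas are borrowed. The construction of the eigensheaf in Section \ref{sec:construction} combines \cite[Proposition 7.4]{ALB} with \cite[\S X.2]{FS}. The stratification by rank in Section \ref{sec:gl2} comes from \cite[Theorem 5.6]{ALB}, which follows Gaitsgory \cite{Gai}. The analysis of elliptic fixed points goes back to Faltings \cite{Fal} and is central to \cite{HKW}. Vanishing on affinoids was applied to the Lubin--Tate tower by Mieda \cite{Mie}, and our use of it resembles the classical argument for the perversity of nearby cycles. Imai \cite{Ima} combined convolution with central twists to treat inner forms of $\GL_2$ and $\GL_3$. Finally, there are two other approaches to parts of Theorem \ref{thm:eigen}. The vanishing of the $m_d$ would follow from the conjecture that local Shimura varieties are Stein, cf.\ \cite{Han} and, for recent special cases, \cite{Yan}. In equal characteristic, the parameters for inner forms of $\GL_n$ were determined globally by Li-Huerta \cite{LH}.

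\section{Notation}

The following notation is used everywhere.
\begin{itemize}
\item $E$ has residue field $\F_q$ of characteristic $p\neq\ell$, and $\varpi$ is a uniformizer.
\item $C$ is a completed algebraic closure of $E$, with residue field $k$. All $v$-stacks live over $\ast=\Spd k$.
\item $S=\Spd C$, a subscript $S$ denotes base change to $S$, and $\infty\in\Div^1(S)$ is the point of the curve with residue field $C$.
\item $\Lambda$ is a $\Z_\ell[\sqrt q]$-algebra, and $L=\Qlbar$. Tate twists are trivialized over $S$.
\item A locally profinite set and its $v$-sheaf are denoted by the same letter.
\item Representations of locally pro-$p$ groups are smooth. Haar measures give open pro-$p$ subgroups a volume in $p^\Z$.
\item A complex $A$ of representations is \emph{admissible} if $A^H$ is perfect over $\Lambda$ for all open pro-$p$ subgroups $H$. It then has a trace distribution $\tr_A$. For the trivial representation, $\tr_\Lambda$ is the Haar integral.
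\end{itemize}

\section{Hecke operators and traces: recollection}

\subsection{Bundles and sheaves}\label{sec:bundles}
We need the following facts from \cite{FS}.
\begin{enumerate}
\item For $m\geq1$ the sheaf $\BC(\cO(1/m))$ of sections of $\cO(1/m)$ is isomorphic to $\Spd k[[x^{1/p^\infty}]]$. Moreover
\[
 \BC(\cO(1))\setminus\{0\}=\Spa K,\qquad K\cong k((z^{1/p^\infty})),
\]
where $K$ is the tilt of the completed maximal abelian extension of $E$. Taking divisors gives an $E^\times$-torsor $\Spa K\to\Div^1$. Pullback along it restricts a representation of $W_E$ to the absolute Galois group $\Gamma_K$, which is the closure of the commutator subgroup of $W_E$ \cite[\S II.2]{FS}.
\item The stack $\Bun_n$ is stratified by $b\in B(\GL_n)$. We identify sheaves on the stratum of $b$ with complexes of representations of the $\sigma$-centralizer of $b$. An object of $D_\lis(\Bun_n,\Lambda)$ is zero, resp.\ universally locally acyclic (ULA), if and only if all its restrictions to strata are zero, resp.\ admissible. For torsion $\Lambda$ this category is the \'etale derived category of \cite{Sch}. See \cite[Theorem V.7.1, \S VII.7]{FS}.
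\end{enumerate}

\subsection{The standard Hecke operator}\label{sec:hecke}
Let $\Mod$ be the stack of inclusions $\cE\subset\cE'$ of rank $n$ bundles whose cokernel is a line bundle on a degree one divisor. It has two projections
\[
 \hl,\hr\colon\Mod\to\Bun_n\times\Div^1,
\]
which remember $\cE$, resp.\ $\cE'$, and the divisor. Both are $\mathbb{P}^{n-1}$-bundles. For torsion $\Lambda$, the Hecke operator of the standard representation is
\[
 T(\cF)=R\hr_\ast\hl^\ast\cF\,[n-1](\tfrac{n-1}2).
\]
When the action of $W_E$ plays no role, we restrict to $\infty\in\Div^1(S)$ and regard $T$ as an endofunctor of $D_\lis(\Bun_n,\Lambda)\cong D_\lis(\Bun_{n,S},\Lambda)$. This endofunctor is defined for every $\Lambda$, commutes with extension of scalars and preserves ULA objects \cite[\S IX.2]{FS}. In particular $t_d=j_{d+1}^\ast Tj_{d,!}$ preserves admissibility.

Since $\det\cE'=(\det\cE)(\infty)$, the projection formula shows that this endofunctor commutes with twisting by characters of $E^\times$, pulled back along $\det\colon\Bun_n\to\Bun_1$. On representations of $G_d$ this is twisting through the reduced norm.

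\subsection{The spectral action}\label{sec:spectral}
Let $\Lambda$ be an algebraically closed field, and let $X$ be the stack of $n$-dimensional $L$-parameters over $\Lambda$. For a finite set $I$, a representation $V$ of $\GL_n^I$ defines a vector bundle $\cV$ on $X$ with an action of $W_E^I$. We write $V_\bL$ for its fibre at $\bL$.
\begin{enumerate}
\item The category $\mathrm{IndPerf}(X)$ acts on $D_\lis(\Bun_n,\Lambda)$. We denote the action by $\ast$. The Hecke operator $T_V$, with its $W_E^I$-action, is $\cV\ast-$ \cite[Chapter X]{FS}.
\item In particular $\cO(X)$ acts on every object. If $\sigma$ is an irreducible representation of $G_d$, then $f\in\cO(X)$ acts on $j_{d,!}\sigma$ by the scalar $f(\varphi_\sigma)$ \cite[\S\S IX.4--IX.5]{FS}.
\item The ring $\cO(X)$ acts on the restriction of a sheaf to a stratum through the Bernstein centre. On an irreducible representation it acts by evaluation at a parameter. This parameter is reducible if the stratum is not semistable, or if the representation is a subquotient of a proper parabolic induction \cite[Theorem IX.7.2, Corollary IX.7.3]{FS}.
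\item For irreducible $L$-representations $\pi$ of $G_0=\GL_n(E)$, the parameter $\varphi_\pi$ is the usual semisimplified Langlands parameter \cite[Theorem IX.7.4]{FS}.
\end{enumerate}
A \emph{Hecke eigensheaf} with eigenvalue $\bL$ is an object $\cF$ with $W_E^I$-equivariant isomorphisms $T_V(\cF)\cong V_\bL\otimes\cF$, natural in $I$ and $V$ and compatible with tensor products.

\subsection{Supercuspidal representations}\label{sec:reps}
Let $\sigma$ be an irreducible supercuspidal $L$-representation of $G_d$.
\begin{enumerate}
\item The Bernstein block of $\sigma$ is equivalent to the category of modules over its centre. The centre is isomorphic to $L[v^{\pm1}]$, and its closed points are the unramified twists of $\sigma$ \cite{Ber}.
\item After an unramified twist, $\varpi$ acts trivially on $\sigma$. Then $\sigma$ is a projective representation of $G_d/\varpi^\Z$. Moreover $\sigma=\sigma^\circ\otimes_OL$, where $O$ is the ring of integers of a finite extension of $\Q_\ell(\sqrt q)$ and $\sigma^\circ$ is finitely generated, admissible and torsion free \cite[II.4]{Vig}.
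\item An element of $G_d$ is \emph{elliptic} if its reduced characteristic polynomial is irreducible and separable. This polynomial identifies the elliptic conjugacy classes of the various $G_d$. On the elliptic set, $\tr_\sigma$ is given by a locally constant function $\Theta_\sigma$ \cite{HC}.
\item If $\pi$ is an irreducible supercuspidal representation of $G_0$ and $\Theta_\sigma=\pm\Theta_\pi$ on elliptic classes, then $\sigma$ is the Jacquet--Langlands transfer of $\pi$. Indeed, $\sigma$ is the transfer of some essentially square integrable $\pi'$, and $\pi'\cong\pi$ by the orthogonality relations \cite{DKV,Bad1,Bad2}.
\end{enumerate}

\subsection{Characteristic classes}\label{sec:cc}
Let $\Lambda$ be finite. We only consider stacks $Q=[P/G_d]$, where $P$ is a smooth separated rigid space over $C$. The group $G_d$ is closed in $\GL(\cE_d|_\infty)\cong\GL_n(C)$, so $Q$ has the smooth chart $(P\times\GL_{n,C})/G_d$, and the six functors of \cite{GHW} apply. Let
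\[
 \In(Q)=Q\times_{Q\times_SQ}Q=[\{(g,y)\in G_d\times P: gy=y\}/G_d]
\]
be the inertia stack, and write $\omega$ for dualizing complexes over $S$. A ULA sheaf $A$ on $Q$ is dualizable in the sense of \cite{LZ}, by \cite[\S IV.2]{FS}. The categorical trace of its identity is a class $\cc(A)\in H^0(\In(Q),\omega)$ with the following properties. They are statements about $v$-stacks and locally pro-$p$ groups, in which the characteristic of $E$ plays no role.
\begin{enumerate}
\item The class $\cc(A)$ is compatible with restriction to open substacks \cite[Lemma 4.3.7]{HKW}.
\item If $h\colon Q\to Q'$ is representable and proper, then $\In(h)$ is proper, $Rh_\ast A$ is ULA, and $\cc(Rh_\ast A)=\In(h)_\ast\cc(A)$ \cite[Corollary 4.3.9]{HKW}.
\item For a conjugation invariant open subset $W\subset G_d$, the module $H^0([W_S/G_d],\omega)$ is naturally the module of invariant distributions on $W$. For $Q=[S/G_d]$ this identifies $\cc(A)$ with $\tr_A$ \cite[Example 4.2.5, Proposition 4.4.3]{HKW}.
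\end{enumerate}

\section{The determinant morphism}\label{sec:det}

\subsection{The punctured disc}
The product $\bD^\ast=\Spa K\times S$ is the punctured perfectoid open unit disc over $C^\flat$. A discrete $\Gamma_K$-module is a sheaf on $\Spa K$, and we pull it back to $\bD^\ast$.

\begin{lemma}\label{lem:disc}
Let $A$ be a complex of discrete $\F_\ell[\Gamma_K]$-modules with cohomology in degrees $\geq i$. If $H^i(A)^{\Gamma_K}\neq0$, then $H^{i+1}_c(\bD^\ast,A)\neq0$.
\end{lemma}

\begin{proof}
The space $\bD^\ast$ is connected and not quasi-compact, so a local system on it has no non-zero section with compact support. By passage to filtered colimits, $H^0_c(\bD^\ast,N)=0$ for every discrete module $N$. It follows that
\[
 H^{i+1}_c(\bD^\ast,A)=H^1_c(\bD^\ast,H^i(A)),
\]
and that $N\mapsto H^1_c(\bD^\ast,N)$ is left exact. Hence this group contains $H^1_c(\bD^\ast,\F_\ell)$. The latter is non-zero, because the $H^0$ of the origin injects into it by excision.
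\end{proof}

A finite extension $K'$ of $K$ is again isomorphic to $k((z^{1/p^\infty}))$, so the lemma also applies to $K'$.

\subsection{Vanishing below the middle degree}
Fix $d\in\Z$. The bundle $\cE_d^\vee\otimes\cE_{d+1}$ is semistable of rank $n^2$ and slope $1/n$, so it is $\cO(1/n)^n$. The determinant is therefore a morphism
\[
 \det\colon\Hom(\cE_d,\cE_{d+1})\cong\Spd k[[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]]\longrightarrow\BC(\cO(1)).
\]
It is partially proper, since its source and target are. Let $Y\to\Spa K$ be its restriction to the open locus $\det\neq0$.

\begin{proposition}\label{prop:artin}
For every $\xi\colon S\to\Spa K$, the fibre $Y_\xi$ satisfies $H^i_c(Y_\xi,\F_\ell)=0$ for $i<n-1$.
\end{proposition}

\begin{proof}
We first show that every finite \'etale cover $Y'$ of $Y_S$ satisfies
\begin{equation}\label{eq:artin}
 H^j_c(Y',\F_\ell)=0\qquad\text{for }j<n.
\end{equation}
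Let $a\in C^\flat$ be a pseudo-uniformizer, and let $\delta=\det^\ast z$. Then $Y_S$ is the increasing union, for $r\geq 1$, of the sets
\[
 \{|x_1|^r\leq|a|,\ \dots,\ |x_n|^r\leq|a|,\ |\delta|\geq|a|^r\}.
\]
These are rational subsets of the perfection of the closed unit polydisc over $C^\flat$. Perfection changes neither rational subsets nor finite \'etale covers. Hence $Y'$ is an increasing union of open subspaces $Y'_r$ which are the diamonds of smooth affinoid rigid spaces of dimension $n$. Artin vanishing for affinoids (\cite[Theorem 7.3]{BM} and \cite[Corollary 3.2.2]{Hub}) says that $H^j(Y'_r,\F_\ell)=0$ for $j>n$. By Poincar\'e duality $H^j_c(Y'_r,\F_\ell)=0$ for $j<n$. Taking the colimit over $r$ gives \eqref{eq:artin}.

Now let $A=R{\det}_!\F_\ell$, a complex on $\Spa K$ with stalk $R\Gamma_c(Y_\xi,\F_\ell)$. Let $i$ be minimal with $H^i(A)\neq0$. Choose a finite extension $K'/K$ such that $\Gamma_{K'}$ fixes a non-zero element of $H^i(A)$, and put $Y'=(Y\times_{\Spa K}\Spa K')_S$. By base change and Lemma \ref{lem:disc} for $K'$, we have $H^{i+1}_c(Y',\F_\ell)\neq0$. Thus $i+1\geq n$.
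\end{proof}

\begin{corollary}\label{cor:degree}
If $\sigma$ is an irreducible supercuspidal $L$-representation of $G_d$, then $t_d(\sigma)$ lies in degrees $\geq0$.
\end{corollary}

\begin{proof}
Let $\xi$ be a section of $\cO(1)$ over $S$ with divisor $\infty$, and let $M={\det}^{-1}(E^\times\xi)\subset Y_S$. Then $M$ is the $G_d$-torsor of isomorphisms $\cE_d\cong\cE$ over the space of semistable modifications $\cE\subset\cE_{d+1}$ at $\infty$. For torsion $\Lambda$ and an open pro-$p$ subgroup $H\subset G_d$, base change therefore gives
\begin{equation}\label{eq:cind}
 t_d(\cInd_{H\varpi^\Z}^{G_d}\Lambda)\cong R\Gamma_c(M/H\varpi^\Z,\Lambda)[n-1].
\end{equation}
As $H$ is pro-$p$, this is a direct summand of $R\Gamma_c(M/\varpi^\Z,\Lambda)[n-1]$. The determinant maps $M/\varpi^\Z$ to the profinite set $E^\times\xi/\varpi^{n\Z}$, with fibres as in Proposition \ref{prop:artin}. So \eqref{eq:cind} lies in degrees $\geq0$.

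After twisting we may write $\sigma=\sigma^\circ\otimes_OL$ as in Section \ref{sec:reps}(2). Choose a surjection $(\cInd_{H\varpi^\Z}^{G_d}O)^r\to\sigma^\circ$. It splits over $L$ by projectivity. Since $\sigma^\circ$ is finitely generated, after enlarging $O$ the multiplication by some $\ell^N$ on $\sigma^\circ$ factors through this surjection. Hence $\ell^N$ kills $H^i(t_d(\sigma^\circ/\ell^m))$ for all $m$ and all $i<0$. It then also kills the submodule $H^i(t_d(\sigma^\circ))/\ell^m$. By admissibility, $H^i(t_d(\sigma^\circ))$ is a union of finitely generated direct summands, namely its invariants under open pro-$p$ subgroups. So it is torsion, and $H^i(t_d(\sigma))=0$.
\end{proof}

\section{Elliptic characters}\label{sec:char}

In this section all stacks are over $S$, and all modifications are at $\infty$.

\subsection{The fixed points}
Fix $d\in\Z$, and let $i$ range over $\{d,d+1\}$. Let $Q_d$, resp.\ $Q_{d+1}$, be the open substack of $\Mod$ where $\cE$, resp.\ $\cE'$, is semistable. Put $U=Q_d\cap Q_{d+1}$. The maps $\hl$ and $\hr$ restrict to proper maps
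\[
 h_i\colon Q_i=[P_i/G_i]\to[S/G_i],
\]
where $P_d$ is the space of lines in $\cE_d(\infty)|_\infty$, and $P_{d+1}$ is the space of hyperplanes in $\cE_{d+1}|_\infty$.

Let $\gamma\in G_d$ be elliptic, put $F=E[\gamma]$, and choose an embedding of the field $F$ in $\End(\cE_{d+1})$. Let $\Omega\subset F^\times$ be a compact open neighbourhood of $\gamma$ whose elements generate $F$ and have pairwise distinct minimal polynomials. Conjugation identifies $G_i/F^\times\times\Omega$ with an open and closed subset $W_i$ of $G_i$. We obtain open immersions
\[
 u_i\colon Z:=\Omega\times[S/F^\times]\cong[W_{i,S}/G_i]\hookrightarrow\In([S/G_i]).
\]

\begin{lemma}\label{lem:fixed}
There are $n$ open immersions $\iota_\tau\colon Z\to\In(U)$ such that, for both $i=d$ and $i=d+1$,
\[
 \In(h_i)\circ\iota_\tau\cong u_i\qquad\text{and}\qquad\In(h_i)^{-1}(u_i(Z))=\coprod_\tau\iota_\tau(Z).
\]
\end{lemma}

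\begin{proof}
If $F$ acts on a non-zero bundle, the characteristic polynomial of $\gamma$ has coefficients in $H^0(\cO)=E$, so it is divisible by the minimal polynomial of $\gamma$. Thus the rank is at least $n$. If the rank is $n$, this has two consequences. The bundle is semistable, because its Harder--Narasimhan filtration is $F$-stable. And its fibre at $\infty$ is a sum of $n$ eigenlines, one for each $E$-embedding $\tau\colon F\to C$.

In particular $F^\times$ has $n$ fixed points $y_{i,\tau}$ on $P_i$. We label them so that $F$ acts through $\tau$ on the cokernel of the modification. Elements of $\Omega$ have distinct eigenvalues, so the fixed locus in $\Omega\times P_i$ is $\coprod_\tau\Omega\times\{y_{i,\tau}\}$. Hence $\In(h_i)^{-1}(u_i(Z))$ is the disjoint union of $n$ copies of $Z$, and $\In(h_i)$ is $u_i$ on each of them.

It remains to match the copies for $d$ and for $d+1$. The point $y_{d,\tau}$ is an $F$-equivariant modification $\cE_d\subset\cE'$. By the first paragraph $\cE'\cong\cE_{d+1}$, and by the Skolem--Noether theorem this isomorphism can be chosen $F$-linear. We get an $F$-linear modification $\cE_d\hookrightarrow\cE_{d+1}$, which represents both $y_{d,\tau}$ and $y_{d+1,\tau}$. It is a point of $U$ with an action of $F^\times$, and thus defines a map $\iota_\tau\colon Z\to\In(U)$. For both values of $i$, the composite of $\iota_\tau$ with the open immersion $\In(U)\subset\In(Q_i)$ is the inclusion of the copy labelled $\tau$.
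\end{proof}

\subsection{Comparison of the two projections}

\begin{proposition}\label{prop:char}
Let $\sigma$ be an irreducible supercuspidal $L$-representation of $G_d$. On the elliptic set of $G_{d+1}$, the trace distribution of $t_d(\sigma)$ is given by the function $(-1)^{n-1}n\,\Theta_\sigma$.
\end{proposition}

\begin{proof}
After twisting we may write $\sigma=\sigma^\circ\otimes_OL$. Fix $\gamma$, and shrink $\Omega$ until $\Theta_\sigma$ takes a constant value $\theta$ on $W_d$. Since $\tr_{\sigma^\circ}$ takes values in $O$, we have $\theta\in O$.

Let $\Lambda=O/\ell^m$. For an admissible complex $A$ of $\Lambda$-representations of $G_i$ put
\[
 c_i(A)=u_i^\ast\cc(A)\in H^0(Z,\omega).
\]
By Section \ref{sec:cc}(3), this class corresponds to the restriction of $\tr_A$ to $W_i$.

Let $\cF$ be a ULA sheaf on $\Bun_n$. As $\hl$ is smooth, $\mathcal{G}=\hl^\ast\cF$ is ULA. Pushforward along a trivial finite covering is summation over the sheets. So Lemma \ref{lem:fixed} and Section \ref{sec:cc}(1),(2) give
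\begin{equation}\label{eq:two}
 c_d\bigl(Rh_{d,\ast}(\mathcal{G}|_{Q_d})\bigr)=\sum_\tau\iota_\tau^\ast\cc(\mathcal{G}|_U)=c_{d+1}\bigl(Rh_{d+1,\ast}(\mathcal{G}|_{Q_{d+1}})\bigr).
\end{equation}
We have $\mathcal{G}|_{Q_d}=h_d^\ast j_d^\ast\cF$, and $Rh_{i,\ast}\Lambda\cong\bigoplus_{r=0}^{n-1}\Lambda[-2r]$ by the projective bundle formula. By the projection formula, the left side of \eqref{eq:two} is thus $n\,c_d(j_d^\ast\cF)$.

For $\cF=\Lambda$ we obtain $n\,c_d(\Lambda)=n\,c_{d+1}(\Lambda)$. For $\cF=j_{d,!}(\sigma^\circ/\ell^m)$ we then obtain
\[
 (-1)^{n-1}c_{d+1}(t_d(\sigma^\circ/\ell^m))=n\,c_d(\sigma^\circ/\ell^m)=n\theta\,c_d(\Lambda)=n\theta\,c_{d+1}(\Lambda).
\]
In other words, on $W_{d+1}$ the trace distribution of $t_d(\sigma^\circ)$ is congruent modulo $\ell^m$ to $(-1)^{n-1}n\theta$ times the Haar integral. This holds for all $m$, so the two are equal.
\end{proof}

\section{Application to modular parameters for $n=2$}\label{sec:gl2}

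Let $n=2$, and let $\Lambda$ and $\pi$ be as in Theorem \ref{thm:gl2}. Put $\cF=j_{0,!}\pi$. For a bundle $\cE'$ of degree $1$, let $A_{\cE'}$ be the stalk of $T(\cF)$ at $\cE'$, pulled back from $\Div^1$ to $\Spa K$. It is a complex of discrete $\Gamma_K$-modules in degrees $\geq-1$.

\begin{lemma}\label{lem:acyclic}
For every $\cE'$ we have $R\Gamma_c(\bD^\ast,A_{\cE'})=0$.
\end{lemma}

\begin{proof}
Let $G^1=\SL_2(E)$, and let $Y\subset\Hom(\cO^2,\cE')$ now be the locus $\det\neq0$. Then $Y/G^1$ parametrizes semistable modifications $\cE\subset\cE'$ together with a section of $\det\cE'\cong\cO(1)$ cutting out their divisor. By base change,
\[
 R\Gamma_c(\bD^\ast,A_{\cE'})[-1]\cong R\Gamma_c(Y_S/G^1,\pi)\cong(R\Gamma_c(Y_S,\Lambda)\otimes\pi)_{hG^1},
\]
where the subscript denotes derived coinvariants. The functor $(-\otimes\pi)_{hG^1}$ kills the following two kinds of objects.
\begin{enumerate}
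\item[(a)] Bounded complexes induced from a Borel subgroup of $G^1$, provided that its unipotent radical $N$ acts trivially on the cohomology of the inducing complex. This follows from Shapiro's lemma and $\pi_N=0$.
\item[(b)] The trivial representation. Indeed, the dual of $\pi_{hG^1}$ is $R\mathrm{Hom}_{G_0}(\pi,\mathrm{Ind}_{G^1}^{G_0}\Lambda)$, and all irreducible subquotients of $\mathrm{Ind}_{G^1}^{G_0}\Lambda$ are characters. This complex vanishes because the category of representations of $G_0$ decomposes according to inertial supercuspidal support \cite{SS}.
\end{enumerate}
It suffices to build $R\Gamma_c(Y_S,\Lambda)$ from these. The space $Y$ is empty if $\cE'$ has a negative slope, which leaves two cases.

Let $\cE'=\cO(1/2)$. The image of a non-zero, non-injective map $\cO^2\to\cE'$ is a line bundle of degree between $0$ and $1/2$, hence is $\cO$. Such a map therefore kills a unique line $\lambda\subset E^2$. The locus of these maps is fibred over $\mathbb{P}^1(E)$ with fibre $\Hom((E^2/\lambda)\otimes\cO,\cE')\setminus\{0\}$, so its cohomology is of type (a). The origin and the polydisc $\Hom(\cO^2,\cE')_S$ have one-dimensional cohomology, which is of type (b) because $G^1$ is perfect. We conclude by excision.

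Let $\cE'=\cO\oplus\cO(1)$. The kernel of the component $\cO^2\to\cO$ defines an equivariant map $Y\to\mathbb{P}^1(E)$. The fibre over $Ee_1$ consists of the maps
\[
 e_1\mapsto(0,x),\quad e_2\mapsto(a,y),\qquad a\in E^\times,\quad x,y\in\BC(\cO(1)),\quad x\neq0.
\]
Here $N\cong E$ acts by the translations $y\mapsto y+ux$, $u\in E$. The connected group $\BC(\cO(1))_S$ acts trivially on its own compactly supported cohomology, so $R\Gamma_c(Y_S,\Lambda)$ is of type (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl2}]
We first check that $T(\cF)\neq0$. Let $V$ be the standard representation. Over a field of characteristic $\neq2$ the trivial representation is a summand of $V^\vee\otimes V$, so $T$ kills no non-zero object. If $\ell=2$ we lift, as in \cite{ALB}. After an unramified twist, $\pi$ is defined over $\overline{\F}_\ell$ and has the form $\pi^\circ\otimes_O\Lambda$, with $\pi^\circ$ an admissible lattice in a supercuspidal representation \cite[II.4, III.5.10]{Vig}. The stalks of $T(j_{0,!}\pi^\circ)$ are admissible, and one of them is non-zero over $L$. That stalk is then non-zero over $\Lambda$.

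Choose $\cE'$ with $A=A_{\cE'}\neq0$, and let $i$ be minimal with $H^i(A)\neq0$. Every $w\in W_E$ satisfies the Cayley--Hamilton identity on the bundle $\cV$. By Section \ref{sec:spectral}(1),(2), it follows that
\[
 w^2-\tr(\varphi_\pi(w))\,w+\det(\varphi_\pi(w))=0\quad\text{on }T(\cF).
\]
Suppose that $\varphi_\pi$ is a sum of two characters. They are trivial on $\Gamma_K$. So every $w\in\Gamma_K$ satisfies $(w-1)^2=0$, and hence $w^\ell=1$, on $H^i(A)$. Thus $\Gamma_K$ acts on this discrete module through a pro-$\ell$ group, and has a non-zero fixed vector. Lemma \ref{lem:disc} now contradicts Lemma \ref{lem:acyclic}.
\end{proof}

\section{Application to Hecke eigensheaves}\label{sec:eigen}

We return to arbitrary $n$ and take coefficients in $L$. Let $\bL$ be as in Theorem \ref{thm:eigen}, and put $\pi=\LL_0(\bL)$.

\subsection{Construction of the eigensheaf}\label{sec:construction}
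The unramified twists of $\bL$ fill out a smooth connected component $X_\bL$ of $X$ \cite[\S X.2]{FS}. It is a $\Gm$-gerbe over the quotient of the torus of unramified characters by the finite stabilizer of $\bL$. The gerbe is trivial by Tsen's theorem, so
\[
 X_\bL\cong\Spec R\times B\Gm,\qquad R\cong L[u^{\pm1}].
\]
Let $\cN$ be the line bundle of weight one on $X_\bL$. Since $R$ is principal, the universal bundle restricts to $\cN^{\oplus n}$, and its determinant to $\cN^{\otimes n}$. The idempotent $e\in\cO(X)$ of $X_\bL$ cuts out a direct factor $D_\bL$ of $D_\lis(\Bun_n,L)$, on which $\cN\ast-$ is an autoequivalence.

Let $\mathfrak{z}\cong L[v^{\pm1}]$ be the centre of the block of $\pi$, and let $\Pi$ be the object of this block corresponding to the module $\mathfrak{z}$. By Section \ref{sec:spectral}(4), the homomorphism $\cO(X)\to\mathfrak{z}$ sends, on points, each unramified twist of $\pi$ to its Langlands parameter. It therefore comes from a bijective morphism $\Spec\mathfrak{z}\to\Spec R$. A bijective morphism $\Gm\to\Gm$ over $L$ is an isomorphism. Hence $j_{0,!}\Pi\in D_\bL$, and a generator $r\in R$ of the maximal ideal of $\bL$ gives an exact sequence
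\[
 0\to\Pi\xrightarrow{\ r\ }\Pi\to\pi\to0.
\]

Let $x\colon\Spec L\to X_\bL$ be the point $\bL$, and define
\[
 \Aut_\bL=(x_\ast L)\ast j_{0,!}\Pi .
\]
The projection formula $\cV\otimes x_\ast L\cong V_\bL\otimes_Lx_\ast L$ is $W_E^I$-equivariant, natural in $I$ and $V$, and compatible with tensor products. So $\Aut_\bL$ is a Hecke eigensheaf with eigenvalue $\bL$. Moreover $x_\ast L$ is the sum over $d\in\Z$ of the cones of $r$ on $\cN^{\otimes d}$. Therefore
\begin{equation}\label{eq:sum}
 \Aut_\bL\cong\bigoplus_{d\in\Z}\cF_d,\qquad\cF_d:=\cN^{\otimes d}\ast j_{0,!}\pi .
\end{equation}
Forgetting the action of $W_E$, we also have
\begin{equation}\label{eq:step}
 T(\cF_d)\cong\cF_{d+1}^{\oplus n},\qquad T_{\det}(\cF_d)\cong\cF_{d+n}.
\end{equation}

\begin{lemma}\label{lem:shape}
For each $d$ there are an integer $m_d$ and an irreducible supercuspidal representation $\sigma_d$ of $G_d$ such that $\cF_d\cong j_{d,!}\sigma_d[m_d]$.
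\end{lemma}

\begin{proof}
The idempotent $e$ acts by $0$ or $1$ on each Bernstein block of each stratum. By Section \ref{sec:spectral}(3) it acts by $0$, unless the stratum is semistable and the block is supercuspidal. So $\cF_d$ is a direct sum of extensions by zero of complexes in such blocks. These blocks are module categories over principal ideal domains $L[v^{\pm1}]$, so each complex is the sum of its shifted cohomology groups.

As $\cN\ast-$ is an autoequivalence, $\End(\cF_d)=\End(\pi)=L$. Hence only one stratum, one block and one degree occur. On the resulting module $v$ acts by a scalar, and then $\End(\cF_d)=L$ forces the module to be one-dimensional. It thus corresponds to an irreducible representation. Finally $T$ raises the degree of bundles by one, so \eqref{eq:step} shows that $\cF_d$ is supported on bundles of degree $d$.
\end{proof}

\subsection{Identification of the stalks}

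\begin{proof}[Proof of Theorem \ref{thm:eigen}]
We have $\sigma_0=\pi$ and $m_0=0$. By \eqref{eq:step},
\[
 t_d(\sigma_d)\cong\sigma_{d+1}^{\oplus n}[m_{d+1}-m_d].
\]
Corollary \ref{cor:degree} gives $m_{d+1}\leq m_d$ for all $d$. The operator $T_{\det}$ is pullback along the automorphism $\cE\mapsto\cE(-\infty)$ of $\Bun_{n,S}$, so \eqref{eq:step} also gives $m_{d+n}=m_d$. A monotone periodic sequence is constant. Thus $m_d=0$ for all $d$.

Proposition \ref{prop:char} now reads $n\,\Theta_{\sigma_{d+1}}=(-1)^{n-1}n\,\Theta_{\sigma_d}$. Hence
\[
 \Theta_{\sigma_d}=(-1)^{d(n-1)}\Theta_\pi
\]
on elliptic classes, for all $d\in\Z$. By Section \ref{sec:reps}(4), $\sigma_d\cong\LL_d(\bL)$. Together with \eqref{eq:sum}, this proves the theorem.
\end{proof}

\end{document}
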